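\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathpazo,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tB}{\overline{\cB}}
\newcommand{\tC}{\overline{\cC}}
\newcommand{\tF}{\overline{\cF}}
\newcommand{\tI}{\overline{\cI}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\QG}{\mathfrak{G}}
\newcommand{\QS}{\mathfrak{S}}
\newcommand{\QAut}[1]{\mathfrak{Aut}_{#1}(\sM)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pre}{pre}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Comparing quantum automorphisms of matroids]{A short proof of the comparison theorem for quantum automorphisms of matroids}
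\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corey, Joswig, Schanz, Wack and Weber attach four quantum automorphism groups to a matroid and prove a chain of inclusions between them. We give a short and elementary proof of their theorem. The main step is that, in the quantum group defined by flats, the monomial of a permutation is unchanged by cyclic rotation of its factors. This identifies the quantum group with the classical one directly, with no commutativity argument and no Gelfand--Naimark theorem. The other comparisons follow from a single identity. Separately, we show that the hypothesis on triangles in the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A finite structure can have symmetries that no permutation detects. The compact quantum groups of Woronowicz \cite{Woronowicz} give a language for them, and the basic example is Wang's quantum symmetric group \cite{Wang}. One obtains it by writing down the equations of a permutation matrix and allowing the entries not to commute. Imposing further equations, Bichon \cite{Bichon} and Banica \cite{Banica} arrived at two different quantum automorphism groups of a graph.

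For a matroid $\sM$ there are more choices, since each axiom system suggests its own equations. Corey, Joswig, Schanz, Wack and Weber \cite{CJSWW} use independent sets, bases, flats and circuits to define quantum groups $\QAut{\cI}$, $\QAut{\cB}$, $\QAut{\cF}$ and $\QAut{\cC}$; see also the thesis of Schanz \cite{Schanz}. Another family of quantizations, coming from nonlocal games, was later found by Corey, Schmidt and Wack \cite{CSW}. Our purpose is to simplify the proof of the main result of \cite{CJSWW}. The terms in it are defined in \S\ref{sec:matroids} and \S\ref{sec:quantum}.

\begin{theorem*}[Corey--Joswig--Schanz--Wack--Weber]
Every matroid $\sM$ satisfies
\[
 C(\Aut(\sM))=\QAut{\cF}\leq\QAut{\cB}=\QAut{\cI}.
\]
If moreover $\sM$ is simple of rank $3$ and no triangle covers its ground set, then
\[
 C(\Aut(\sM))=\QAut{\cF}\leq\QAut{\cC}\leq\QAut{\cB}=\QAut{\cI}.
\]
\end{theorem*}

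The only earlier proof we know is that of \cite[\S4]{CJSWW}. Its longest part concerns flats and has three stages. An induction descends from relations of degree $|E|$, where $E$ is the ground set, to relations of degree three. These are used to show that the generators commute. The commutative algebra is then identified by means of the Gelfand--Naimark theorem.

We replace all three stages by one observation. The last value of a permutation $\sigma$ is determined by the others, and this allows the factors of $p_\sigma=u_{1\sigma(1)}\cdots u_{n\sigma(n)}$ to be rotated cyclically. Thus any factor can be brought to the front, which yields the interpolation formula
\[
 f=\sum_{\sigma\in\Aut(\sM)}f(\sigma)\,p_\sigma
 \qquad\text{for all } f\in\QAut{\cF}.
\]
The two remaining comparisons are handled in \cite{CJSWW} by a chain of intermediate quantum groups and by a case analysis of dependent triples. Here they are two instances of one fact: the relations for a set of tuples imply the relations for its prefixes. Independent tuples are the prefixes of basis tuples, and under the second hypothesis basis tuples are the three-term prefixes of four-element circuits. The whole argument is in \S\ref{sec:proof}, and it uses no result about quantum groups or operator algebras.

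Several ingredients are borrowed. Inserting a row sum into a monomial is a standard device. Lemma~\ref{lem:prefix} does in one step what \cite[Lemma~4.6]{CJSWW} does one entry at a time, and the completion of a basis to a circuit by a point outside a triangle comes from \cite[Theorem~4.7]{CJSWW}. The insertion of a factor whose column is forced by the other factors occurs in Schmidt's work on the Petersen graph \cite[Theorem~3.3, Step~1]{Schmidt}. Our contribution is the rotation argument leading to the interpolation formula, together with the common treatment of the other two comparisons.

In \S\ref{sec:circuits}, which is not needed for the theorem above, we show that $\QAut{\cC}=C(\Aut(\sM))$ for every simple matroid that is connected or has rank $3$. Hence the second chain holds with no condition on triangles, and its first inclusion is an equality.

\subsection*{Conventions and notation}
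Throughout, $E=\{1,\ldots,n\}$ with $n\geq1$, and $S_E$ is its symmetric group. Tuples have entries in $E$, and $AC$ is the concatenation of the tuples $A$ and $C$. We call $A$ a \emph{prefix} of $AC$; either part may be empty. An \emph{ordering} of a set lists each of its elements exactly once. Algebras are complex and unital, and ideals are two-sided.

\section{Matroids and their tuples}
\label{sec:matroids}

We follow the terminology of \cite{Oxley}. Let $\sM$ be a matroid on $E$. Its \emph{bases} are the maximal independent sets, and they all have the same size. Its \emph{circuits} are the minimal dependent sets. A \emph{flat} is a set whose rank increases when any new element is added; in particular, $E$ is a flat. The matroid is \emph{simple} if all circuits have at least three elements. A \emph{triangle} consists of three flats of rank $2$ that meet pairwise and have no common element.

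Write $\tI$, $\tB$ and $\tF$ for the sets of all orderings of independent sets, of bases and of flats. Write $\tC$ for the set of all orderings of circuits, enlarged as in \cite{CJSWW} by the pairs $(a,a)$ with $\{a\}$ independent. Put $\tC_k=\tC\cap E^k$. For any set $\cA$ of tuples, let
\[
 G_{\cA}=\{\sigma\in S_E : A\in\cA\Leftrightarrow\sigma(A)\in\cA\text{ for all tuples }A\}.
\]
Each of the four axiom systems determines $\sM$, so
\begin{equation}\label{eq:aut}
 G_{\tI}=G_{\tB}=G_{\tF}=G_{\tC}=\Aut(\sM).
\end{equation}

\section{Quantum permutation groups defined by tuples}
\label{sec:quantum}

We work in the algebraic setting of \cite{CJSWW}. The \emph{quantum symmetric group} $\QS_E$ is the algebra with generators $u_{ab}$, for $a,b\in E$, and relations
\begin{equation}\label{eq:magic}
 u_{ab}u_{ac}=\delta_{bc}u_{ab},\qquad
 u_{ab}u_{cb}=\delta_{ac}u_{ab},\qquad
 \sum_{y\in E}u_{ay}=1=\sum_{y\in E}u_{yb}.
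\end{equation}
We call $a$ the \emph{row} and $b$ the \emph{column} of $u_{ab}$. The algebra carries the involution $u_{ab}^*=u_{ab}$ and the coproduct $\Delta(u_{ab})=\sum_c u_{ac}\otimes u_{cb}$. A \emph{quantum permutation group} is a quotient $\QG=\QS_E/I(\QG)$ that inherits both structures, and $\QG_1\leq\QG_2$ means $I(\QG_1)\supseteq I(\QG_2)$.

For $A,B\in E^k$ put $u_{A,B}=u_{a_1b_1}\cdots u_{a_kb_k}$. Multiplying $k$ row sums, or $k$ column sums, gives
\begin{equation}\label{eq:sum}
 \sum_{B\in E^k}u_{A,B}=1=\sum_{B\in E^k}u_{B,A}.
\end{equation}

\begin{definition}[{\cite[\S4]{CJSWW}}]
For a set $\cA$ of tuples, let $I_{\cA}\subseteq\QS_E$ be the ideal generated by the monomials $u_{A,B}$ for which exactly one of $A,B$ belongs to $\cA$, and let $\QG_{\cA}=\QS_E/I_{\cA}$. The choices $\cA=\tI,\tB,\tF,\tC$ give $\QAut{\cI}$, $\QAut{\cB}$, $\QAut{\cF}$, $\QAut{\cC}$, respectively.
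\end{definition}

These four quotients inherit the involution because $\cA$ is closed under reversal. They inherit the coproduct because, for a generator $u_{A,B}$ of $I_{\cA}$, each term of $\Delta(u_{A,B})=\sum_C u_{A,C}\otimes u_{C,B}$ has a factor in $I_{\cA}$.

Ordinary groups enter by evaluation. For $\sigma\in S_E$, the substitution $u_{ab}\mapsto\delta_{\sigma(a)b}$ respects \eqref{eq:magic}, so it defines a homomorphism $\QS_E\to\mathbb{C}$, written $f\mapsto f(\sigma)$. Thus $u_{A,B}(\sigma)$ is $1$ if $\sigma(A)=B$ and is $0$ otherwise. In particular, the monomial
\[
 p_\sigma=u_{1\sigma(1)}u_{2\sigma(2)}\cdots u_{n\sigma(n)}
\]
evaluates to the indicator function of $\sigma$. For a subgroup $G\leq S_E$, evaluation therefore maps $\QS_E$ onto the algebra $C(G)$ of complex functions on $G$. In this way $C(G)$ is the quantum permutation group whose ideal consists of all $f$ that vanish on $G$. The generators of $I_{\cA}$ vanish on $G_{\cA}$, so
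\begin{equation}\label{eq:classical}
 C(G_{\cA})\leq\QG_{\cA}.
\end{equation}

\section{Comparing the axiom systems}
\label{sec:proof}

By \eqref{eq:aut} and \eqref{eq:classical}, all four quantum automorphism groups contain $C(\Aut(\sM))$. The theorem of the introduction therefore follows from Theorems~\ref{thm:IB}, \ref{thm:CB} and~\ref{thm:F} below.

\begin{theorem}\label{thm:IB}
Every matroid $\sM$ satisfies $\QAut{\cI}=\QAut{\cB}$.
\end{theorem}

\noindent One lemma serves for both this theorem and the next. Let $\pre(\cA)$ be the set of all prefixes of tuples in $\cA$.

\begin{lemma}\label{lem:prefix}
If $\cA\subseteq E^m$, then $I_{\pre(\cA)}=I_{\cA}$.
\end{lemma}

\begin{proof}
Since $\pre(\cA)\cap E^m=\cA$, we have $I_{\cA}\subseteq I_{\pre(\cA)}$. Conversely, let $A\in\pre(\cA)$ and $B\notin\pre(\cA)$ have length $k$, and choose $C$ with $AC\in\cA$. By \eqref{eq:sum},
\[
 u_{A,B}=\sum_{D\in E^{m-k}}u_{AC,BD}
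 \qquad\text{and}\qquad
 u_{B,A}=\sum_{D\in E^{m-k}}u_{BD,AC}.
\]
No tuple $BD$ belongs to $\cA$, so all these terms lie in $I_{\cA}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IB}]
The independent sets are the subsets of bases, so $\tI=\pre(\tB)$. Apply Lemma~\ref{lem:prefix}.
\end{proof}

\begin{theorem}\label{thm:CB}
If $\sM$ is simple of rank $3$ and no triangle covers $E$, then $\QAut{\cC}\leq\QAut{\cB}$.
\end{theorem}

\begin{proof}
It suffices to show that $\tB=\pre(\tC_4)\cap E^3$, since Lemma~\ref{lem:prefix} then gives
\[
 I_{\tB}\subseteq I_{\pre(\tC_4)}=I_{\tC_4}\subseteq I_{\tC}.
\]
Any three elements of a four-element circuit are independent, so they form a basis. Conversely, let $\{a_1,a_2,a_3\}$ be a basis, and let $F_i$ be the flat spanned by its two elements other than $a_i$. Then $a_i\notin F_i$. For $\{i,j,k\}=\{1,2,3\}$, the flat $F_i\cap F_j$ contains $a_k$ and has rank $1$, so it equals $\{a_k\}$ by simplicity. Hence $F_1,F_2,F_3$ form a triangle, and some $a_4\in E$ lies in none of them. Any three of $a_1,\ldots,a_4$ are then independent, so these four elements form a circuit.
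\end{proof}

\begin{theorem}\label{thm:F}
Every matroid $\sM$ satisfies $\QAut{\cF}=C(\Aut(\sM))$.
\end{theorem}

\noindent Since $E$ is a flat, the tuples of length $n$ in $\tF$ are exactly the orderings of $E$. So the theorem is the case $\cA=\tF$ of the next lemma, whose hypothesis is that of \cite[Lemma~4.9]{CJSWW}.

\begin{lemma}\label{lem:rotation}
Suppose that $u_{A,B}=0$ in $\QG_{\cA}$ whenever $A\in E^n$ is an ordering of $E$ and $B\in E^n$ is not. Then $\QG_{\cA}=C(G_{\cA})$.
\end{lemma}

\begin{proof}
We compute in $\QG_{\cA}$. Fix $\sigma\in S_E$ and $a\in E$, and let $w$ be the product, in any order, of the $n-1$ generators $u_{c\sigma(c)}$ with $c\neq a$. Every column $y\neq\sigma(a)$ already occurs in $w$, so $u_{ay}w=0=wu_{ay}$ for such $y$ by hypothesis. As $\sum_y u_{ay}=1$, we get
\[
 u_{a\sigma(a)}\,w=w=w\,u_{a\sigma(a)}.
\]
Hence $p_\sigma$ is unchanged by cyclic rotation of its factors. Rotating $u_{a\sigma(a)}$ to the front and using \eqref{eq:magic}, we find $u_{ab}\,p_\sigma=\delta_{\sigma(a)b}\,p_\sigma$ for all $a,b$. Since the $u_{ab}$ generate $\QS_E$,
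\begin{equation}\label{eq:eigen}
 f\,p_\sigma=f(\sigma)\,p_\sigma\qquad\text{for all }f\in\QS_E.
\end{equation}
If $\sigma\notin G_{\cA}$, then some $f=u_{A,\sigma(A)}$ is a generator of $I_{\cA}$, and for this $f$ equation \eqref{eq:eigen} reads $0=p_\sigma$. Moreover, $\sum_{\sigma\in S_E}p_\sigma=1$ by the hypothesis and \eqref{eq:sum} with $A=(1,\ldots,n)$. Summing \eqref{eq:eigen} over $\sigma$ therefore gives
\[
 f=\sum_{\sigma\in G_{\cA}}f(\sigma)\,p_\sigma .
\]
So every $f\in\QS_E$ that vanishes on $G_{\cA}$ lies in $I_{\cA}$. The converse is \eqref{eq:classical}.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Quantum symmetries for circuits of simple matroids}
\label{sec:circuits}

With some additional matroid theory, $\QAut{\cC}$ can be determined outright for a larger class of matroids. We use two standard facts.
\begin{itemize}
\item \emph{Strong circuit elimination} \cite[\S1.4]{Oxley}. If $K_1,K_2$ are circuits, $y\in K_1\cap K_2$ and $z\in K_1\setminus K_2$, then some circuit inside $(K_1\cup K_2)\setminus\{y\}$ contains $z$.
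\item \emph{Components} \cite[\S\S4.1--4.2]{Oxley}. Being equal or lying in a common circuit is an equivalence relation on $E$. The ranks of its classes, called components, add up to the rank of $\sM$. The matroid is \emph{connected} if it has only one component.
\end{itemize}

\begin{theorem}\label{thm:C}
If $\sM$ is simple, and is connected or has rank $3$, then
\[
 \QAut{\cC}=C(\Aut(\sM)).
\]
\end{theorem}

\noindent The combinatorial input is the following.

\begin{lemma}\label{lem:three}
Let $\sM$ be simple, and let $J\cup\{b\}$ and $J\cup\{x\}$ be circuits, where $b\neq x$ and $b,x\notin J$. Then for each $d\in J$ some circuit contains $b$, $d$ and $x$.
\end{lemma}

\begin{proof}
Eliminating $d$ gives a circuit $K\subseteq(J\setminus\{d\})\cup\{b,x\}$. By simplicity, $K$ contains some $y\in J$. Strong elimination of $y$ from $J\cup\{b\}$ and $K$ gives a circuit inside $(J\setminus\{y\})\cup\{b,x\}$ that contains $d$. It also contains $b$ and $x$, for otherwise it would be a proper subset of one of the two given circuits.
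\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\QAut{\cC}$ is commutative, then the hypothesis of Lemma~\ref{lem:rotation} holds, because distinct generators in the same column have product zero. So it suffices to prove commutativity. We use triple products, as in \cite{Schmidt} and \cite[Theorem~5.3]{CJSWW}.

Let $a\neq c$ lie in a common circuit, with ordering $(a,c)Z$. We claim that
\begin{equation}\label{eq:triple}
 u_{ab}u_{cd}u_{ax}=0\quad\text{in }\QAut{\cC}\quad\text{for all }b,d,x\in E\text{ with }b\neq x.
\end{equation}
If $d\in\{b,x\}$, this follows from \eqref{eq:magic}. Let $b,d,x$ be distinct. If they lie in a circuit of size $k$, then $(b,d,x)\in\pre(\tC_k)$ and $(a,c,a)\notin\pre(\tC_k)$, so Lemma~\ref{lem:prefix} gives the claim. If they lie in no common circuit, write
\[
 u_{ab}u_{cd}u_{ax}=\sum_Y u_{ab}u_{cd}\,u_{Z,Y}\,u_{ax}.
\]
Both $(a,c)Z$ and $(c)Z(a)$ belong to $\tC$ and have length at least $3$. So a summand vanishes unless $(b,d)Y$ and $(d)Y(x)$ are both orderings of circuits, and Lemma~\ref{lem:three} excludes this. The claim follows, and it gives
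\[
 u_{ab}u_{cd}=\sum_x u_{ab}u_{cd}u_{ax}=u_{ab}u_{cd}u_{ab}
 =\sum_x u_{ax}u_{cd}u_{ab}=u_{cd}u_{ab}.
\]
Generators in the same row commute by \eqref{eq:magic}. Hence any two generators whose rows lie in the same component commute, which settles the connected case.

Now let $\sM$ be disconnected of rank $3$. By simplicity, each component has positive rank, and those of rank $1$ are singletons. So either the components are $\{e\}$ and $E\setminus\{e\}$ for some $e$, or $n=3$. In the first case, $u_{eb}=1-\sum_{a\neq e}u_{ab}$ shows that the algebra is generated by the rows in the single component $E\setminus\{e\}$, so it is commutative. In the second case we use the known argument for the commutativity of $\QS_E$ on three points, see \cite{BanicaBook}: for $a\neq c$ and distinct $b,d,x$,
\[
 u_{ab}u_{cd}u_{ax}=u_{ab}(1-u_{cb}-u_{cx})u_{ax}=0.
\]
Thus \eqref{eq:triple} holds for all $a\neq c$, and commutativity follows as before.
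\end{proof}

\begin{example}
For the Fano matroid, where the computations of \cite[Appendix~A]{CJSWW} did not terminate, Theorem~\ref{thm:C} gives $\QAut{\cC}=C(\operatorname{PSL}_3(\mathbb{F}_2))$. On the other hand, the uniform matroids of ranks $1$ and $4$ on four elements both have $I_{\tC}=0$, and $\QS_E$ is noncommutative for $n=4$ \cite{Wang}. The first of these is connected and the second is simple, so neither property suffices on its own.
\end{example}

\end{document}
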